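\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\leq\leqslant
\let\geq\geqslant
\let\preceq\preccurlyeq
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\az}{a_z}
\newcommand{\ini}{\vec x_{\mathit{in}}}
\newcommand{\vasz}{\ensuremath{\mathrm{VAS}_z}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\dc}{{\downarrow}}
\newcommand{\ru}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ray}[2]{\langle #1,#2\rangle}
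\newcommand{\mv}{\rightsquigarrow}
\newcommand{\mvs}{\rightsquigarrow^{*}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ \ignorespaces}

\title[The cover of a VAS with one zero-test]{Covering Vector Addition Systems with one zero-test by finitely many rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bonnet, Finkel, Leroux and Zeitoun: the minimal basis of the cover of a vector addition system with one zero-test is computable. Two rules generate rays $\vec x+\N\vec p$ of reachable states. By Higman's lemma, finitely many of these rays dominate all reachable states. A reachability test in the system \emph{without} its zero-test recognizes when enough rays have been generated. The proof needs no Karp-Miller tree, no Valk-Jantzen construction, and no earlier result on systems with zero-tests.
\end{abstract}

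\maketitle

\section{Introduction}

\para{Context: the cover of a Vector Addition System.}
The \emph{cover} of a counter system is the set of vectors lying below some reachable state. It is described by a finite basis, from which one reads off which states can be covered and which counters are bounded. Karp and Miller~\cite{KM69} showed how to compute such a basis for a Vector Addition System (VAS). With two counters that can be tested for zero, the model is Turing complete and the computation is impossible. Bonnet, Finkel, Leroux and Zeitoun settled the remaining case: the basis is computable for a VAS with one zero-test~\cite[Theorem~6.6]{BFLZ12}. This is the central theorem of their paper, and the subject of the present one.

\para{Earlier proofs.}
The original proof has three stages. Two semi-algorithms first decide whether a vector is a limit of reachable states of a VAS. This decision procedure is then turned, through refined covers and a construction of Valk and Jantzen~\cite{VJ85}, into an algorithm for filtered covers. Finally, that algorithm is called at the nodes of a modified Karp-Miller tree. Bonnet extended the result to hierarchical zero-tests in his thesis~\cite[Theorem~16]{Bon13}; we quote this extension after~\cite{ASSZ24} and have not examined its proof.

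The shortest later route that we know is due to Anand, Schmitz, Sch\"utze and Zetzsche~\cite{ASSZ24}. For systems whose runs are well-quasi-ordered and can be amalgamated, they decide simultaneous unboundedness, and hence compute downward closures~\cite{Zet15}, provided that emptiness is decidable \emph{for the same class of systems}. Here, this proviso is Reinhardt's reachability theorem for systems with zero-tests~\cite{Rei08}, reproved in~\cite{Bon11,Gut24,GCL25}. That route therefore rests on a second deep theorem beyond VAS reachability. Replacing it by the coverability theorem of Abdulla and Mayr~\cite{AM09} would still import a separate backward algorithm.

\para{Our contribution.}
We prove the theorem, with no restriction on the system, in about two pages (Sections~\ref{sec:rays} and~\ref{sec:cover}). Besides the lemmas of Dickson and Higman and the effective semilinearity of Presburger sets, we only use the decidability of reachability for ordinary VAS. The original proof uses it as well, and it cannot be avoided (Section~\ref{sec:conclusion}).

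The simplification comes from approximating the reachability set from below by sets of states that are \emph{actually reachable}. Whether such a set is large enough is then a question about runs without zero-tests (Lemma~\ref{lem:test}). This one lemma takes the place of the complement semi-algorithm, the Valk-Jantzen construction and the tree in~\cite{BFLZ12}, and of Reinhardt's theorem in the later route. No run is ever fired from a vector with infinite components.

The pumping argument of Section~\ref{sec:rays} is not new in substance. We have only cut it down to two rules and proved it in that form. Ordering runs by Higman's lemma is due to Jan\v{c}ar~\cite{Jan90}. Our rules extend the productive sequences of~\cite{BFLZ12}, which were inspired by Hauschildt~\cite{Hau90}, and the second rule is a production relation in the sense of Leroux~\cite{Ler11}. Orderings of runs that respect zero-tests go back to Bonnet~\cite{Bon11,Bon13}, and Guttenberg~\cite{Gut24} builds one along a regular expression, as we do. Two comparable runs also serve as a witness of unboundedness in~\cite{ASSZ24}. In Section~\ref{sec:cover}, the loop ``enumerate until a fixpoint test succeeds'' follows the Clover procedure of Finkel and Goubault-Larrecq~\cite{FG12}. Crossing the runs between zero-tests with a VAS reachability oracle is an idea of~\cite{AM09,BFLZ12}, and our domination ordering plays the role of the filtered cover of~\cite{BFLZ12}.

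\para{The difficulty.}
There are two obstacles. First, the usual limit vectors forget too much. From $(\omega,\omega)$ one cannot tell whether the second counter can stay large while the first is emptied, whereas the ray $\N\cdot(1,1)$ records that the two counters are equal. Second, the cover is not closed under transitions, so it cannot be recognized as a fixpoint. For instance, take the initial state $(1,0)$ and, as the only action, a zero-test on the first counter that increments the second. Nothing can be fired, yet the cover contains $(0,0)$, from which the zero-test leaves the cover. We shall therefore require a state that passes the test to be dominated by a state that passes it too.

\para{The schema of the proof.}
\begin{enumerate}
\item In Section~\ref{sec:rays}, we define \emph{derivable} rays. All their points are reachable, and every infinite sequence of reachable states has two terms that span a derivable ray.
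\item In Section~\ref{sec:cover}, we enumerate the derivable rays until they dominate the reachability set. We show that this condition is decidable and is eventually met. The basis is read off the rays.
\end{enumerate}

\section{Preliminaries}

\para{Orderings.}
A reflexive and transitive relation $\sqsubseteq$ is a \emph{well-quasi-ordering} (wqo) if every infinite sequence $(s_n)_n$ has indices $i<j$ with $s_i\sqsubseteq s_j$. Restrictions, inverse images under a map, finite disjoint sums and finite products of wqos are wqos. In particular, the pointwise ordering $\leq$ on $\N^d$ is a wqo (Dickson's lemma).

\begin{lemma}[Higman~\cite{Hig52}]\label{lem:higman}
Let $\sqsubseteq$ be a wqo on a set $\Sigma$. Say that a word $s_1\cdots s_k$ over $\Sigma$ \emph{embeds} in $t_1\cdots t_\ell$ if there are $j_1<\cdots<j_k$ with $s_i\sqsubseteq t_{j_i}$ for all $i$. Then embedding is a wqo on the finite words over $\Sigma$.
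\end{lemma}

\para{Relations.}
For binary relations $R$ and $R'$, we write $RR'$ for $R$ followed by $R'$, and $R^*$ for the reflexive and transitive closure of $R$.

\para{Downward closed sets.}
Let $\N_\omega=\N\cup\{\omega\}$, with $\omega$ above all integers. For $\vec M\subseteq\N_\omega^d$, let $\dc\vec M$ be the set of vectors of $\N^d$ below some element of $\vec M$. A \emph{basis} of a set $\vec D\subseteq\N^d$ is a finite set $\vec B\subseteq\N_\omega^d$ with $\vec D=\dc\vec B$. Equivalently, as in~\cite{BFLZ12}, the limits of sequences of $\vec D$ are exactly the vectors of $\N_\omega^d$ below some element of $\vec B$. (The set of these vectors is closed under limits since $\vec B$ is finite, and each of them is the limit of its truncations.) The maximal elements of $\vec B$ thus depend only on $\vec D$. They form its \emph{minimal basis}.

\para{Semilinear sets.}
A subset of $\N^d$ is \emph{semilinear} if it is a finite union of \emph{linear} sets $\vec b+\N\vec p_1+\cdots+\N\vec p_k$, with $\vec b,\vec p_i\in\N^d$. Every set defined by a Presburger formula is semilinear, and such a description can be computed from the formula~\cite{GS66}.

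\section{Vector Addition Systems}

\begin{definition}
A \emph{VAS with one zero-test} (\vasz) of dimension $d$ is a tuple $\VV=\langle A,\az,\delta,\ini\rangle$. It consists of a finite set $A$ of actions, a further action $\az\notin A$ called the zero-test, a map $\delta\colon A\cup\{\az\}\to\mathbb Z^d$, and an initial state $\ini\in\N^d$.
\end{definition}

We fix such a system, and we put $\vec Z=\{\vec x\in\N^d\mid \vec x(1)=0\}$. For states $\vec x,\vec y\in\N^d$ and an action $a\in A\cup\{\az\}$, write $\vec x\ru{a}\vec y$ if $\vec y=\vec x+\delta(a)$ and, in case $a=\az$, also $\vec x\in\vec Z$. The notation extends to words by composition, and $\vec x\ru{*}\vec y$ means that $\vec x\ru{u}\vec y$ for some word $u$. The \emph{reachability set} and the \emph{cover} are
\[
\Reach(\VV)=\{\vec y\in\N^d\mid\ini\ru{*}\vec y\},\qquad \Cover(\VV)=\dc\Reach(\VV).
\]
A run can be translated by any vector $\vec p\in\N^d$ that does not disturb its zero-tests:
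\begin{equation}\label{eq:mono}
\text{if }\vec x\ru{u}\vec y,\text{ and if }u\in A^*\text{ or }\vec p\in\vec Z,\text{ then }\vec x+\vec p\ru{u}\vec y+\vec p.
\end{equation}

We use the reachability theorem for ordinary VAS in the following standard form, in which the zero-test does not appear.

\begin{theorem}[Mayr~\cite{May81}, Kosaraju~\cite{Kos82}]\label{thm:reach}
Given $A$, $\delta$ and semilinear sets $\vec X,\vec Y\subseteq\N^d$, it is decidable whether $\vec x\ru{u}\vec y$ for some $\vec x\in\vec X$, $\vec y\in\vec Y$ and $u\in A^*$.
\end{theorem}

The cited theorem concerns two single configurations of a VAS with control states. To reduce to it, it suffices to treat linear sets $\vec X=\vec b+\sum_i\N\vec p_i$ and $\vec Y=\vec c+\sum_j\N\vec q_j$. Chain three control states by transitions of effect $\vec 0$. Give the first one the loops $\vec p_i$, the second the loops $\delta(a)$ for $a\in A$, and the third the loops $-\vec q_j$. Then ask for a run from $\vec b$ in the first control state to $\vec c$ in the third.

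\section{Rays of reachable states}\label{sec:rays}

A \emph{ray} is a pair $\ray{\vec x}{\vec p}$ of vectors of $\N^d$. Its \emph{points} are the vectors $\vec x+n\vec p$ with $n\in\N$. We allow $\vec p=\vec 0$. One rule moves the origin of a ray, and another changes its direction.

\begin{definition}\label{def:moves}
The relation $\mv$ on rays consists of the following moves.
\begin{itemize}
\item \emph{Slide:} $\ray{\vec x}{\vec p}\mv\ray{\vec y}{\vec p}$ if $\vec x\ru{a}\vec y$ and $\vec x+\vec p\ru{a}\vec y+\vec p$ for some $a\in A\cup\{\az\}$.
\item \emph{Turn:} $\ray{\vec x}{\vec p}\mv\ray{\vec x}{\vec q}$ if $\vec x+\vec p\ru{u}\vec x+\vec q$ for some word $u$, provided that $u\in A^*$ or that both $\vec x+\vec p$ and $\vec x+\vec q$ belong to $\vec Z$.
\end{itemize}
A ray $r$ is \emph{derivable} if $\ray{\ini}{\vec 0}\mvs r$.
\end{definition}

\begin{example}
Let $\ini=(0,0,0)$, $\delta(a)=(1,0,0)$, $\delta(b)=(-1,1,0)$ and $\delta(\az)=(0,-1,1)$. Turning along $a$, $b$ and $\az$ gives in succession the directions $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. This derivation stands for the runs labeled $a^nb^n\az^n$. The proviso on turns is needed: if $d=1$, $A=\varnothing$, $\ini=0$ and $\delta(\az)=1$, then $0\ru{\az}1$, but $2$ is not reachable.
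\end{example}

The aim of this section is the following statement.

\begin{theorem}\label{thm:rays}\leavevmode
\begin{enumerate}
\item[$(a)$] Every point of a derivable ray is reachable.
\item[$(b)$] For every infinite sequence $(\vec y_n)_n$ of reachable states, there are $i<j$ such that $\vec y_i\leq\vec y_j$ and $\ray{\vec y_i}{\vec y_j-\vec y_i}$ is derivable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rays}$(a)$]
It suffices to show that $\ray{\vec x}{\vec p}\mv\ray{\vec y}{\vec q}$ implies $\vec x+n\vec p\ru{*}\vec y+n\vec q$ for every $n\in\N$.

For a slide, either $a\in A$, or $\vec x$ and $\vec x+\vec p$ both pass the zero-test, so that $\vec p\in\vec Z$. By~\eqref{eq:mono}, we may add $n\vec p$ to $\vec x\ru{a}\vec y$.

For a turn, either $u\in A^*$, or $\vec p,\vec q\in\vec Z$ because all vectors involved are nonnegative. By~\eqref{eq:mono}, we may add $i\vec p+j\vec q$ to $\vec x+\vec p\ru{u}\vec x+\vec q$, for any $i,j\in\N$:
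\[
\vec x+(i+1)\vec p+j\vec q\ \ru{u}\ \vec x+i\vec p+(j+1)\vec q .
\]
Each firing of $u$ thus trades one $\vec p$ for one $\vec q$, and $u^n$ leads from $\vec x+n\vec p$ to $\vec x+n\vec q$.
\end{proof}

For part $(b)$, we isolate a property of relations that is preserved by the operations needed to build $\ru{*}$.

\begin{definition}
A relation $R\subseteq\N^d\times\N^d$ is \emph{tame} if there is a wqo $\sqsubseteq$ on $R$ such that
\[
(\vec x,\vec y)\sqsubseteq(\vec x',\vec y')\quad\text{implies}\quad \vec x\leq\vec x',\quad \vec y\leq\vec y'\quad\text{and}\quad\ray{\vec x}{\vec x'-\vec x}\mvs\ray{\vec y}{\vec y'-\vec y}.
\]
\end{definition}

\begin{lemma}\label{lem:tame}\leavevmode
\begin{enumerate}
\item The relation $\ru{a}$ is tame for every $a\in A\cup\{\az\}$.
\item Subsets, finite unions and compositions of tame relations are tame.
\item Let $R$ be tame. Assume that $R\subseteq\bigcup_{a\in A}{\ru{a}}$ or that $R\subseteq{\ru{*}}\cap(\vec Z\times\vec Z)$. Then $R^*$ is tame.
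\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order the pairs pointwise, and use one slide.

(2) For a subset, restrict the wqo. For a union, make it disjoint by passing to subsets, and take the disjoint sum of the wqos. For $RR'$, choose for each $(\vec x,\vec z)\in RR'$ a state $\vec y$ with $(\vec x,\vec y)\in R$ and $(\vec y,\vec z)\in R'$. Compare the resulting elements of $R\times R'$ in the product wqo. The two sequences of moves given by the tameness of $R$ and $R'$ can then be concatenated.

(3) Choose for each $(\vec x,\vec y)\in R^*$ an $R$-path from $\vec x$ to $\vec y$, and view its list of steps as a word over the well-quasi-ordered alphabet $R$. Let $(\vec x,\vec y)\sqsubseteq(\vec x',\vec y')$ if $\vec x\leq\vec x'$, $\vec y\leq\vec y'$, and the word of $(\vec x,\vec y)$ embeds in the word of $(\vec x',\vec y')$. This is a wqo by the lemmas of Dickson and Higman.

Suppose that $(\vec x,\vec y)\sqsubseteq(\vec x',\vec y')$, and let $\vec x=\vec x_0,\vec x_1,\ldots,\vec x_k=\vec y$ be the path chosen for $(\vec x,\vec y)$. The embedding selects $k$ steps, in order, on the path chosen for $(\vec x',\vec y')$. As $R$ is tame, the $i$-th selected step has the form $(\vec x_{i-1}+\vec p_i,\ \vec x_i+\vec q_i)$, where $\vec p_i,\vec q_i\in\N^d$ and
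\[
\ray{\vec x_{i-1}}{\vec p_i}\mvs\ray{\vec x_i}{\vec q_i}\qquad(1\leq i\leq k).
\]
Put $\vec q_0=\vec x'-\vec x$ and $\vec p_{k+1}=\vec y'-\vec y$. The steps that were not selected form $k+1$ possibly empty $R$-paths, leading from $\vec x_i+\vec q_i$ to $\vec x_i+\vec p_{i+1}$ for $0\leq i\leq k$. By the assumption on $R$, each of them gives a run that has no zero-test or has both ends in $\vec Z$. So we have the turns
\[
\ray{\vec x_i}{\vec q_i}\mv\ray{\vec x_i}{\vec p_{i+1}}\qquad(0\leq i\leq k).
\]
Alternating between the two displays gives $\ray{\vec x}{\vec q_0}\mvs\ray{\vec y}{\vec p_{k+1}}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}$(b)$]
By Lemma~\ref{lem:tame}, the relations
\[
E=\Bigl(\bigcup_{a\in A}{\ru{a}}\Bigr)^{*},\qquad F={\ru{\az}}\,E,\qquad G=\bigl(F\cap(\vec Z\times\vec Z)\bigr)^*
\]
are tame. Cut a run just before each of its zero-tests. The first piece is in $E$, the others are in $F$, and every cut falls on a state of $\vec Z$. Hence ${\ru{*}}=E\cup EGF$, and this relation is tame. Its wqo provides $i<j$ with $(\ini,\vec y_i)\sqsubseteq(\ini,\vec y_j)$. Therefore $\vec y_i\leq\vec y_j$ and $\ray{\ini}{\vec 0}\mvs\ray{\vec y_i}{\vec y_j-\vec y_i}$.
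\end{proof}

\section{Computing the cover of a VAS with one zero-test}\label{sec:cover}

Say that $\vec y$ \emph{dominates} $\vec x$, written $\vec x\preceq\vec y$, if $\vec x\leq\vec y$ and, in case $\vec x\in\vec Z$, also $\vec y\in\vec Z$. This relation is transitive. A set $\vec S\subseteq\Reach(\VV)$ is \emph{complete} if every reachable state is dominated by an element of $\vec S$. Although this condition speaks of all runs, it can be checked on runs without zero-tests.

\begin{lemma}\label{lem:test}
Let $\vec S\subseteq\Reach(\VV)$, and put
\[
\vec X=\{\ini\}\cup\{\vec x\mid \vec s\ru{\az}\vec x\text{ for some }\vec s\in\vec S\},\qquad
\vec Y=\{\vec y\in\N^d\mid \vec y\preceq\vec s\text{ for no }\vec s\in\vec S\}.
\]
Then $\vec S$ is complete if and only if no word of $A^*$ leads from $\vec X$ to $\vec Y$. In particular, completeness is decidable for semilinear sets $\vec S\subseteq\Reach(\VV)$.
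\end{lemma}

\begin{proof}
Completeness means that no state of $\vec Y$ is reachable. Since all states of $\vec X$ are reachable, the condition is necessary.

Conversely, assume that it holds, and let $\ini\ru{w}\vec y$. We show that $\vec y\notin\vec Y$, by induction on the number of zero-tests in $w$. If there is none, this follows from $\ini\in\vec X$. Otherwise, write
\[
\ini\ru{v}\vec x\ru{\az u}\vec y\qquad\text{with }u\in A^*.
\]
By induction, some $\vec s\in\vec S$ dominates $\vec x$. As $\vec x\in\vec Z$, we have $\vec s=\vec x+\vec p$ with $\vec p\in\vec Z$, so $\vec s\ru{\az u}\vec y+\vec p$ by~\eqref{eq:mono}. Thus $u$ leads from $\vec X$ to $\vec y+\vec p$, and by assumption some element of $\vec S$ dominates $\vec y+\vec p$. This element dominates $\vec y$, since $\vec y\preceq\vec y+\vec p$.

If $\vec S$ is semilinear, then $\vec X$ and $\vec Y$ are given by Presburger formulas. They are therefore effectively semilinear, and Theorem~\ref{thm:reach} decides the condition.
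\end{proof}

\para{The algorithm.}
A sequence of moves, together with the action or word that justifies each move, is a finite object whose validity can be checked. So there is a computable enumeration $r_1,r_2,\ldots$ of the derivable rays, with repetitions allowed. Let $\vec S_k$ be the set of points of $r_1,\ldots,r_k$. This set is semilinear, and it is contained in $\Reach(\VV)$ by Theorem~\ref{thm:rays}$(a)$. Lemma~\ref{lem:test} thus makes the test in Algorithm~\ref{alg:main} effective. We write $\vec x+\omega\vec p$ for the vector obtained from $\vec x$ by putting $\omega$ in the components where $\vec p$ is positive.

\begin{algorithm}[ht]
\caption{The minimal basis of $\Cover(\VV)$}\label{alg:main}
\begin{algorithmic}[1]
\State $k\gets 1$
\While{$\vec S_k$ is not complete}
\State $k\gets k+1$
\EndWhile
\State \Return the maximal elements of $\bigl\{\vec x+\omega\vec p\mid\ray{\vec x}{\vec p}\in\{r_1,\ldots,r_k\}\bigr\}$
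\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg:main} terminates, and its output is the minimal basis of $\Cover(\VV)$.
\end{proposition}

\begin{proof}
Suppose that no $\vec S_k$ is complete. For each $k$, pick a reachable state $\vec y_k$ that is dominated by no element of $\vec S_k$. Choose an infinite set $I$ of indices along which each component of $\vec y_k$ is constant or strictly increasing. By Theorem~\ref{thm:rays}$(b)$, there are $i<j$ in $I$ such that $\ray{\vec y_i}{\vec p}$ is derivable, where $\vec p=\vec y_j-\vec y_i$. Take $k>j$ in $I$ so large that this ray is among $r_1,\ldots,r_k$.

On the constant components, $\vec y_i+n\vec p$ agrees with $\vec y_k$ for all $n$. On the others, $\vec p$ is positive. Hence $\vec y_k\leq\vec y_i+n\vec p$ for some $n$. Moreover, if $\vec y_k\in\vec Z$, then the first component is not strictly increasing, because $k>i$. It is then constantly $0$, and $\vec y_i+n\vec p\in\vec Z$. So $\vec y_k\preceq\vec y_i+n\vec p\in\vec S_k$, a contradiction.

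The algorithm therefore stops, with $\vec S_k\subseteq\Reach(\VV)\subseteq\dc\vec S_k$. This gives $\Cover(\VV)=\dc\vec S_k$. Finally, $\dc(\vec x+\N\vec p)=\dc\{\vec x+\omega\vec p\}$ for every ray $\ray{\vec x}{\vec p}$. So the set in the last line of the algorithm is a basis of $\Cover(\VV)$, and its maximal elements form the minimal basis.
\end{proof}

We have obtained the theorem of Bonnet, Finkel, Leroux and Zeitoun.

\begin{theorem}
There is an algorithm that takes any \vasz{} $\VV$ as input and outputs the minimal basis of $\Cover(\VV)$.
\end{theorem}

In particular, coverability and place-boundedness are decidable for \vasz. A counter is bounded exactly when no vector of the basis has $\omega$ in that component.

\section{Conclusion and perspectives}\label{sec:conclusion}

\para{Summary.}
The cover of a \vasz{} is the downward closure of finitely many rays of reachable states. Slides and turns generate these rays, and runs without zero-tests suffice to tell when to stop. The final set $\vec S_k$ also satisfies $\dc(\vec S_k\cap\vec Z)=\dc(\Reach(\VV)\cap\vec Z)$, so the filtered cover computed by the tree of~\cite{BFLZ12} comes as a by-product. The results of that paper on LTL model-checking do not depend on the cover, and we have not revisited them.

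\para{Dependency on the reachability problem.}
Theorem~\ref{thm:reach} is used only in Lemma~\ref{lem:test}. Some such use is inevitable, because VAS reachability reduces to coverability for \vasz, by the following folklore construction. Given a VAS and a target $\vec t$, add a counter with initial value $1$, and an action $b$ that subtracts $\vec t$ and decrements this counter. The new VAS reaches $\vec 0$ if and only if the old one reaches $\vec t$, since the single occurrence of $b$ can be postponed to the end of a run. Now add a first counter holding the sum of all these counters, and a last counter, initially $0$, which only the zero-test increments. The last counter can become positive if and only if $\vec t$ is reachable.

\para{Future work.}
The termination argument gives no useful bound on the running time. Ackermannian bounds are known for reachability with nested zero-tests~\cite{GCL25}, by much heavier means. It would be interesting to bound directly the size of the derivations that Algorithm~\ref{alg:main} needs.

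\end{document}
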